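\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tu}{\tilde u}
\newcommand{\dist}{\operatorname{dist}}

\title{The optimal rate in the nonlinear diffusion limit\\ of non-local interactions on a sphere}
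\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peletier and Shalova showed that, along a subsequence, an aggregation equation on a sphere with localized repulsion converges to a porous-medium-type equation, provided that the repulsive kernel has a non-negative convolution square root. We remove this hypothesis, allow initial data of finite entropy, prove uniqueness of the limit, and quantify the convergence in every dimension. For any non-negative, positive semi-definite kernel of width $h$, the Wasserstein error is $O(h^{1/2})$. It is $O(h^{2/3})$ if the kernel has a single length scale, and $O(h)$ if the kernel is also radially decreasing. The last rate is optimal and applies to the exponential kernel of the toy transformer model. An example shows that the rate $O(h)$ is false for general kernels.
\end{abstract}

\tableofcontents

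\section{Introduction}

\subsection{Aggregation equations with and without diffusion}
We compare two evolutions of probability measures on the sphere $\bbS^{n-1}$, $n\ge2$. The first is the aggregation equation
\begin{equation}\tag{AE}\label{AE}
\partial_t\rho_t=\nabla\cdot(\rho_t\nabla W*\rho_t)+\nabla\cdot(\rho_t\nabla V*\rho_t),
\end{equation}
in which $W$ is fixed and $V$ is a repulsive kernel of mass one and small width $h$. The second is its formal limit as $h\to0$,
\begin{equation}\tag{ADE}\label{ADE}
\partial_t\rho_t=\nabla\cdot(\rho_t\nabla W*\rho_t)+\tfrac12\Delta\rho_t^2 .
\end{equation}
Peletier and Shalova \cite[Theorem 4.1]{PS} proved that solutions of \eqref{AE} with an $L^2$ initial datum converge, along a subsequence, to a weak solution of \eqref{ADE}. They require $V$ to be non-negative and positive semi-definite, and its convolution square root to be pointwise non-negative. They left the last condition unverified for their motivating example, the self-attention kernel $V\propto e^{\langle x,y\rangle/\e}$. Their theorem gives neither a rate nor uniqueness of the limit.

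We show that no condition on the square root is needed. Writing $\rho^V$ and $\rho$ for the solutions of \eqref{AE} and \eqref{ADE} with initial datum $\rho_0$, we prove that
\[
W_2(\rho^V_t,\rho_t)\le Ce^{Ct}\,h^{\kappa}\Big(1+\int\rho_0\log\rho_0\,d\sigma\Big)^{1/2}.
\]
Here $\kappa=\frac12$ is always allowed. The optimal exponent $\kappa=1$ is allowed for decreasing kernels with a single length scale, including the self-attention kernel.

\paragraph{Heuristic explanation.}
This paragraph is only a guide to the proof. The repulsive force is the divergence of a stress, and the entropy dissipation suggests that this stress equals the pressure $\frac12\rho^2$ up to a relative error of order $h$. In the time derivative of $W_2^2$ the error is multiplied by the Hessian of a Kantorovich potential. Where that Hessian is moderate, the strict displacement convexity of $\int\rho^2$ absorbs it, and only the \emph{square} of the error remains. Where the Hessian is large it is negative, and a decreasing kernel then contributes with the favourable sign. Thus $W_2^2$ should be of order $h^2$.

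\subsection{Related work}
\paragraph{Non-linear diffusion limit of non-local interactions.}
In flat space the limit goes back to Oelschl\"ager \cite{Oe}, who treated smooth positive solutions, and to Lions and Mas-Gallic \cite{LM}. Gradient-flow proofs for kernels that are convolution squares of mollifiers appear in \cite{CCP,BE}, and \cite{PS} adapts \cite{BE} to the sphere. Like \cite{LM,BE,PS}, we take the entropy dissipation as the basic a priori bound. Kim and Park \cite{KP} recently derived the porous medium equation from particles in the whole moderate regime. Their error estimate is for a regular solution of the viscous equation.

\paragraph{Rates of convergence.}
Amassad and Zhou \cite{AZ} obtained Wasserstein rates on the torus for Lipschitz data, both in one dimension, where the rate is $h^{1/2}$, and in higher dimensions. Carrillo, Elbar, Fronzoni and Skrzeczkowski \cite{CEFS} gave a short proof of the rate $h^{1/2}$ for the kernel $e^{-|x|}$ on $\R$, using evolution variational inequalities. Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} improved the rate to $h$, on $\R$ and for kernels that are convex on a half-line. We know of no earlier first-order rate for non-smooth solutions in dimension two or more, and of no earlier rate for \eqref{AE} on a sphere.

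We follow \cite{AZ,CEFS} in differentiating $W_2^2$ along both flows, and we use a quantitative form of McCann's displacement convexity \cite{Mc}. The new ingredients are the commutator estimates of Lemmas~\ref{lem:comm1} and~\ref{lem:comm2}. The second is related in spirit to the IMS localization formula for Schr\"odinger operators.

\subsection{Main contributions}
\begin{enumerate}
\item We prove the convergence theorem of \cite{PS} without the square-root assumption, for finite-entropy data, for the whole family, and with rate $h^{1/2}$. We also prove uniqueness of weak solutions of \eqref{ADE}, a question raised in \cite[Remark 4.2]{PS}.
\item We obtain the rate $h^{2/3}$ for single-scale kernels, and the rate $h$ for decreasing single-scale kernels, in all dimensions. The latter cannot be improved for any such kernel.
\item We construct kernels on the circle for which the error is at least $ch^{11/12}$. The linear rate therefore does not extend to all kernels in the first item.
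\end{enumerate}

\subsection{Notation}
We put $d=n-1$ and write $\sigma$ for the uniform probability measure. Measures are identified with their densities with respect to $\sigma$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\sigma)$, except that $\langle x,y\rangle$ is the Euclidean product of two points. We write $r=\dist(x,y)$, and abbreviate $U*\rho=\int U(\cdot,y)\rho(dy)$ to $U\rho$. Derivatives of a kernel act on its first variable. The entropy is $\calE(\rho)=\int\rho\log\rho\,d\sigma\ge0$.

The constants $c,C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $n$, on $\|W\|_{C^2}$, and on the constant $C_0$ of Assumption~\ref{ass:scale} when that assumption is made.

\section{Properties of the interaction kernels}

\subsection{Spherical harmonics and rotations}
We refer to \cite{DX} for the facts in this subsection. Let $f_l$ be the component of a function or measure $f$ in the spherical harmonics of degree $l$. On these, $-\Delta$ has eigenvalue $\lambda_l=l(l+d-1)$. A kernel $U$ is \emph{zonal} if it depends only on $r$. It then acts on degree $l$ as multiplication by
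\[
\hat U_l=\int U(x,y)\,p_l(\langle x,y\rangle)\,\sigma(dy),
\]
where $p_l$ is the Gegenbauer polynomial with $p_l(1)=1$. A \emph{probability kernel} is a zonal kernel $U\ge0$ with $\hat U_0=1$. Its \emph{width} $w(U)$ is given by
\[
w(U)^2=\frac1d\int U(x,y)(1-\langle x,y\rangle)\,\sigma(dy)=\frac{1-\hat U_1}{d}.
\]
Since $|p_l|\le1$ and $|p_l'|\le\lambda_l/d$ on $[-1,1]$, probability kernels satisfy
\begin{equation}\label{eq:width}
|\hat U_l|\le1,\qquad 0\le1-\hat U_l\le w(U)^2\lambda_l .
\end{equation}

Let $R_\alpha=x_i\partial_j-x_j\partial_i$, $\alpha=(i,j)$, $i<j$, be the generators of rotations. They are skew-adjoint and commute with zonal convolutions. Moreover,
\[
\sum_\alpha R_\alpha f\,R_\alpha g=\nabla f\cdot\nabla g,\qquad \sum_\alpha R_\alpha^2=\Delta,\qquad (R_\alpha^x+R^y_\alpha)U(x,y)=0\quad\text{for zonal }U .
\]
We write $Rf=(R_\alpha f)_\alpha$ and $\Xi f=(R_\alpha R_\beta f)_{\alpha,\beta}$. The derivative of $Rf=x\wedge\nabla f$ in a tangent direction $e$ is the orthogonal sum $e\wedge\nabla f+x\wedge(D^2f\,e)$. Hence
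\begin{equation}\label{eq:Xi}
|\Xi f|^2=\sum_\beta|\nabla R_\beta f|^2=|D^2f|^2+(d-1)|\nabla f|^2 .
\end{equation}

\subsection{Admissible interaction kernels}
The kernel $W$ is always zonal and of class $C^2$. The following assumption is also in force throughout.

\begin{assumption}[Admissible kernels]\label{ass:adm}
$V$ is a $C^2$ probability kernel with $\hat V_l\ge0$ for all $l$, and $h>0$ is a number with $w(V)\le h$.
\end{assumption}

Every family $(V_\e)$ satisfying \cite[Assumption 2.12]{PS} is admissible, and $w(V_\e)\to0$ because $\hat V_{\e,1}\to1$. The better rates need one or both of the following conditions. Put $\omega_p=h^{-d}(1+r/h)^{-p}$.

\begin{assumption}[Single length scale]\label{ass:scale}
$h|\nabla V|+r^2|\Delta V|\le C_0\,\omega_{7n}$.
\end{assumption}

\begin{assumption}[Repulsion at all distances]\label{ass:mono}
$V$ is a non-increasing function of $r$.
\end{assumption}

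\begin{remark}
All three assumptions hold, with $C_0$ independent of $h$, for positive semi-definite kernels $V\propto F(r/h)$ with a fixed even profile $F\in C_c^2(-1,1)$, non-increasing on $[0,1]$, and $h\le1$. They also hold for the exponential kernel; see Section~\ref{sec:transformer}. The coefficients $\hat V_l$ are allowed to vanish.
\end{remark}

Let $A$ be the operator with multiplier $\hat V_l^{1/2}$. For a probability measure $\rho$ we define the dissipation
\[
D=D(\rho)=-\iint\Delta V\,d\rho\,d\rho=\sum_l\lambda_l\hat V_l\|\rho_l\|^2=\|\nabla A\rho\|^2 .
\]
The kernels $V$, $R_\alpha V$ and $\Delta V$ are continuous. Spectral identities and inequalities for their bilinear forms therefore extend from smooth functions to finite complex measures by mollification.

\subsection{Estimates}
We will mollify with polynomial kernels of Jackson type that also satisfy a Harnack inequality.

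\begin{lemma}[Mollifiers]\label{lem:moll}
For integers $M\ge1$ and $q\ge n$ there is a probability kernel $\Phi=\Phi_{M,q}$, polynomial of degree at most $qM$, such that
\[
\Phi\simeq M^d(1+Mr)^{-2q},\qquad|\nabla\Phi|\lesssim M\Phi,\qquad w(\Phi)\lesssim1/M,
\]
with constants depending on $n$ and $q$.
\end{lemma}
\begin{proof}
Let $T_M$ be the Chebyshev polynomial and $t_0=1+M^{-2}$. Then $2\le T_M(t_0)\le\cosh\sqrt2<3$. Consider the polynomial
\[
P(t)=\frac{T_M(t_0)-T_M(t)}{t_0-t}.
\]
At $t=\cos r$ the numerator lies in $[1,4]$ and has $r$-derivative at most $M$, while the denominator is comparable to $M^{-2}+r^2$. Thus $P\simeq M^2(1+Mr)^{-2}$ and $|\partial_r\log P|\lesssim M$. Take $\Phi$ proportional to $P(\langle x,y\rangle)^q$, and note that $2q>d+2$.
\end{proof}

Let $N=\lfloor c_n/h\rfloor$, where $c_n\in(0,1]$ is so small that $h^2\lambda_{4nN}\le\frac12$. Whenever $N$ appears we assume that $h$ is small, so that $N\simeq1/h$. Let $\Pi$ be the projection onto degrees $l\le4nN$. By \eqref{eq:width}, $\hat V_l\ge\frac12$ for these degrees. We set
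\[
a=\Phi_{N,4n}\simeq\omega_{8n},\qquad\tilde a=\Phi_{N,n}\simeq\omega_{2n},\qquad u=a\rho,\qquad\tu=\tilde a\rho .
\]
Then $u\lesssim\tu$. We also note that $\omega_p*\omega_p\lesssim\omega_p$ for $p>d$, because any intermediate point is at distance at least $r/2$ from $x$ or from $y$.

\begin{lemma}[Low frequencies]\label{lem:low}
For every probability measure $\rho$:
\begin{enumerate}
\item[(a)] $\|\nabla u\|^2$ and $\|\nabla\tu\|^2$ are at most $2D$;
\item[(b)] any two of $u,\tu,\Pi\rho,A\rho,V\rho$ differ by $O(h\sqrt D)$ in $L^2$, and $\|A(\rho-\tu)\|\lesssim h\sqrt D$;
\item[(c)] if $F\ge0$ and $F(x)\lesssim F(z)$ whenever $\dist(x,z)\le h$, then $\int F\tu\,d\rho\lesssim\int F\tu^2\,d\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $1\le2\hat V_l$ for $l\le4nN$. By \eqref{eq:width}, each multiplier $m_l$ of $a$, $\tilde a$, $A$ or $V$ satisfies $|1-m_l|^2\lesssim h^2\lambda_l$. For $l>4nN$ we have $\hat V_l^2\le\hat V_l\lesssim h^2\lambda_l\hat V_l$. These facts give (b). For (c), we have $\rho(B(z,h))\lesssim h^d\tu(z)$, and $\tu(x)\lesssim\tu(z)$ on $B(z,h)$. Hence $\int_{B(z,h)}F\tu\,d\rho\lesssim h^dF(z)\tu(z)^2$. Integrate over $z$.
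\end{proof}

\section{Solutions of PDEs on the sphere}

\subsection{Wasserstein distance and displacement convexity}\label{sec:OT}
Let $\mu,\nu$ be smooth positive probability densities, and let $\varphi$ be a Kantorovich potential from $\mu$ to $\nu$ for the cost $r^2/2$. The optimal map is $T=\exp(-\nabla\varphi)$. Thus $|\nabla\varphi|\le\pi$ and $W_2^2(\mu,\nu)=\int|\nabla\varphi|^2d\mu$. We use two published results.
\begin{itemize}
\item The potential $\varphi$ is smooth. This is Loeper's theorem \cite{Lo}; on the circle it follows from monotone rearrangement.
\item Almost everywhere, $\mu=\calJ\,\nu\circ T$ with $\calJ=\det(d\exp_x)_{-\nabla\varphi}\det(H_x-D^2\varphi)$. Here $H_x$ is the Hessian at $x$ of $\frac12\dist^2(\cdot,T(x))$, and $H_x-D^2\varphi\ge0$ \cite{CMS}.
\end{itemize}
On the sphere $H_x\le I$, and the first determinant equals $(\sin|\nabla\varphi|/|\nabla\varphi|)^{d-1}$. Therefore
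\begin{equation}\label{eq:jac}
D^2\varphi\le I,\qquad 0<\calJ\le e^{-(d-1)|\nabla\varphi|^2/6}\det(I-D^2\varphi)\quad\text{a.e.}
\end{equation}
The first inequality and \eqref{eq:Xi} give a constant $C_1=C_1(n)$ such that
\begin{equation}\label{eq:onesided}
|\Xi\varphi|\le C_1-\Delta\varphi .
\end{equation}
Let $b(t)=\sqrt{1+t^2}-1$. This function is convex, and $\min(t^2,t)\le3b(t)$ for $t\ge0$. Define
\[
\Gamma=\max\big\{\Delta\varphi+\tfrac16b(|\Xi\varphi|),\,-2\big\}.
\]

\begin{lemma}[Strict displacement convexity]\label{lem:conv}
For every probability kernel $G$ and every $0\le f\in L^2$,
\[
\frac12\int f^2\,G\Gamma\,d\sigma\le\frac12\|\nu\|^2-\frac12\|\mu\|^2+C\big(\|f\|^2-\|Gf\|^2+\|Gf-\mu\|^2\big).
\]
\end{lemma}
\begin{proof}
Put $\xi=1/\calJ-1>-1$, so that $\|\nu\|^2-\|\mu\|^2=\int\mu^2\xi\,d\sigma$. Let $m_i>0$ be the eigenvalues of $I-D^2\varphi$. From $\xi\ge-\log\calJ$ and \eqref{eq:jac} we get
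\[
\xi-\Delta\varphi\ge\sum_i(m_i-1-\log m_i)+\frac{d-1}6|\nabla\varphi|^2\ge\frac13b(|\Xi\varphi|).
\]
The last step uses \eqref{eq:Xi} and the elementary bounds $m-1-\log m\ge b(|m-1|)/\sqrt2$, $b(t)\le t^2/2$, and $b((\sum t_i^2)^{1/2})\le\sum b(t_i)$.

By \eqref{eq:onesided} and $\Delta\varphi\le d$ we have $|\Gamma|\le C$. We claim that $\xi-\Gamma\ge c\Gamma^2$. Where $\Gamma=-2$ this follows from $\xi>-1$. Elsewhere $\xi-\Gamma\ge\frac16b(|\Xi\varphi|)$ and $\Gamma^2\lesssim\min(|\Xi\varphi|^2,1)$, which proves the claim.

With $g=(G(f^2))^{1/2}$, Young's inequality now gives
\[
g^2\Gamma-\mu^2\xi=\mu^2(\Gamma-\xi)+2\mu(g-\mu)\Gamma+(g-\mu)^2\Gamma\le C(g-\mu)^2 .
\]
We integrate and use $\int g^2\Gamma=\int f^2G\Gamma$. Since $g\ge Gf\ge0$, we also have $\|g-Gf\|^2\le\int(g^2-(Gf)^2)=\|f\|^2-\|Gf\|^2$.
\end{proof}

\subsection{Weak solutions}
\begin{definition}
A narrowly continuous curve of probability measures is a \emph{weak solution} if, for all $\psi\in C^2$ and $t\ge0$,
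\[
\int\psi\,d\rho_t-\int\psi\,d\rho_0=\int_0^t\Big(\calQ_s(\psi)-\int\nabla\psi\cdot\nabla W\rho_s\,d\rho_s\Big)ds .
\]
For \eqref{AE} we take $\calQ_s(\psi)=-\int\nabla\psi\cdot\nabla V\rho_s\,d\rho_s$. For \eqref{ADE} we take $\calQ_s(\psi)=\frac12\int\rho_s^2\Delta\psi\,d\sigma$, and we require $\rho\in L^2(0,T;L^2)$ for all $T$.
\end{definition}

For \eqref{ADE} this class contains that of \cite{PS}, where $\rho\in L^2(0,T;H^1)$ is required. Equation \eqref{AE} has a unique weak solution for every initial measure \cite[Proposition 3.5]{PS}. Its velocity field is $C^1$ in space, and the solution is the push-forward of $\rho_0$ under the flow. Liouville's formula gives $\frac d{dt}\calE(\rho_t)=\iint\Delta(V+W)\,d\rho_t\,d\rho_t$. Hence
\begin{equation}\label{eq:entropy}
\int_0^tD(\rho_s)\,ds\le\calE(\rho_0)+t\|\Delta W\|_\infty .
\end{equation}

\begin{definition}
Let $\rho$ be a weak solution of either equation, $G=\Phi_{M,n}$, and $\mu_t=G\rho_t$. We say that $\rho$ has \emph{defect} $e(t)\ge0$ at resolution $M$ if, for a.e.\ $t$ and every smooth positive probability density $\nu$,
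\[
\calQ_t(G\varphi)\le\tfrac12\|\nu\|^2-\tfrac12\|\mu_t\|^2+e(t),
\]
where $\varphi$ is the Kantorovich potential from $\mu_t$ to $\nu$.
\end{definition}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\rho,\rho'$ be weak solutions, each of either equation and with the same $W$. Suppose that they have defects $e,e'$ at resolutions $M,M'$. Then
\[
W_2^2(\rho_t,\rho'_t)\le Ce^{Ct}\Big(W_2^2(\rho_0,\rho_0')+M^{-2}+M'^{-2}+\int_0^t(e+e')\,ds\Big).
\]
\end{lemma}
\begin{proof}
Put $L=1/M$. The coupling $G(x,y)\rho_t(dx)\sigma(dy)$ shows that $W_2(\rho_t,\mu_t)\lesssim L$. We omit the index $t$. Since $RG\varphi=GR\varphi$,
\begin{multline*}
\int\nabla G\varphi\cdot\nabla W\rho\,d\rho-\int\nabla\varphi\cdot\nabla W\mu\,d\mu\\
=\iint G(x,y)\,R\varphi(y)\cdot\big(RW\rho(x)-RW\mu(y)\big)\rho(dx)\sigma(dy).
\end{multline*}
The bracket is $O(r+L)$, so the whole expression is $O(L\,W_2(\mu,\nu))$ by the Cauchy--Schwarz inequality. Put $\calW(\mu)=\frac12\iint W\,d\mu\,d\mu$. Taylor's formula along the transport geodesics gives
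\[
-\int\nabla\varphi\cdot\nabla W\mu\,d\mu\le\calW(\nu)-\calW(\mu)+CW_2^2(\mu,\nu).
\]
With $\calF(\mu)=\frac12\|\mu\|^2+\calW(\mu)$ we obtain
\begin{equation}\label{eq:EVI}
\int\varphi\,\partial_t\mu_t\,d\sigma\le\calF(\nu)-\calF(\mu_t)+CW_2^2(\mu_t,\nu)+CL^2+e(t).
\end{equation}

The curves $\mu_t$ and $\mu_t'$ are absolutely continuous in a finite-dimensional space of polynomials. Since $W_2^2$ is Lipschitz in total variation, $t\mapsto W_2^2(\mu_t,\mu_t')$ is absolutely continuous. Let $(\varphi,\varphi')$ be an optimal pair of potentials at time $t$. By duality, $\frac12W_2^2(\mu_s,\mu_s')\ge\int\varphi\,d\mu_s+\int\varphi'\,d\mu'_s$, with equality at $s=t$. For a.e.\ $t$ the two sides therefore have the same derivative at $s=t$. Add \eqref{eq:EVI} for $(\mu_t,\mu_t')$ and for $(\mu'_t,\mu_t)$. The energies cancel, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Main result}

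\begin{theorem}[Convergence of \eqref{AE} to \eqref{ADE}]\label{th:main}
Equation \eqref{ADE} has at most one weak solution for each initial measure. If $\calE(\rho_0)<\infty$, a weak solution exists and satisfies $\int_0^t\|\nabla\rho_s\|^2ds\lesssim\calE(\rho_0)+t$.

Let $V$ satisfy Assumption~\ref{ass:adm}, and let $\rho^V$ and $\rho$ be weak solutions of \eqref{AE} and \eqref{ADE}. Then for all $t\ge0$
\begin{equation}\label{eq:main}
W_2(\rho^V_t,\rho_t)\le Ce^{Ct}\Big(W_2(\rho^V_0,\rho_0)+h^\kappa\big(1+\calE(\rho_0^V)\big)^{1/2}\Big),
\end{equation}
where
\begin{enumerate}
\item[(i)] $\kappa=1/2$ without further assumptions;
\item[(ii)] $\kappa=2/3$ under Assumption~\ref{ass:scale};
\item[(iii)] $\kappa=1$ under Assumptions~\ref{ass:scale} and~\ref{ass:mono}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:family}
Let $(V_\e)$ be admissible kernels with $\hat V_{\e,1}\to1$, and let $\rho^\e$ solve \eqref{AE} with an initial datum $\rho_0$ of finite entropy. Then the whole family $\rho^\e$ converges in $W_2$, locally uniformly in time, to the solution $\rho$ of \eqref{ADE} with datum $\rho_0$. The functions $A_\e\rho^\e$ converge to $\rho$ strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$.
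\end{corollary}

The corollary contains \cite[Theorem 4.1]{PS}. The next two statements show how far \eqref{eq:main} can be improved.

\begin{proposition}[The linear rate is optimal]\label{prop:sharp}
For every $W$ and every $V$ satisfying Assumptions~\ref{ass:adm} and~\ref{ass:scale} with $h\le1$, there are a smooth density $\frac12\le\rho_0\le\frac32$ and a time $t\le1$ such that the solutions starting from $\rho_0$ satisfy $W_2(\rho^V_t,\rho_t)\ge ch$.
\end{proposition}

\begin{proposition}[The linear rate needs a hypothesis]\label{prop:counter}
Let $n=2$. There are a smooth $W$ and constants $T,c,C>0$ with the following property. For every small $h$ there are an admissible kernel $V$ with $w(V)\le2h$ and a density $\rho_0$ with $\calE(\rho_0)\le C$, such that the solutions starting from $\rho_0$ satisfy $W_2(\rho^V_T,\rho_T)\ge ch^{11/12}$.
\end{proposition}

We prove the commutator estimates in Sections~\ref{sec:comm1} and~\ref{sec:comm2}, the theorem and its corollary in Section~\ref{sec:proof}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. Proposition~\ref{prop:counter} is proved in Appendix~\ref{app:counter}. In Sections~\ref{sec:comm1} and~\ref{sec:comm2}, $\rho$ is an arbitrary probability measure and $\calQ(\psi)=-\int\nabla\psi\cdot\nabla V\rho\,d\rho$.

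\subsection{A commutator estimate for all admissible kernels}\label{sec:comm1}
The next lemma replaces positivity of the square root by the combination of $V\ge0$ and $\hat V_l\ge0$.

\begin{lemma}\label{lem:comm1}
For every polynomial $\psi$ of degree at most $nN$,
\[
\Big|\calQ(\psi)-\frac12\int\tu^2\Delta\psi\,d\sigma\Big|\lesssim h\sqrt D\,\Big(\|\nabla\psi\|_\infty\sqrt D+\|\tu\,\Xi\psi\|\Big).
\]
\end{lemma}
\begin{proof}
Let $B=\|\nabla\psi\|_\infty>0$, $f=\rho-\tu$, and $F=R_\alpha\psi$, so that $|F|\le B$. We first show that
\begin{equation}\label{eq:claim}
\|A(Ff)\|^2\lesssim h^2\big(B^2D+\|\tu\nabla F\|^2\big).
\end{equation}
Write $\delta F=F(x)-F(y)$. The map $Z=(F,\sqrt{4B^2-F^2})$ satisfies $|\delta Z|^2\le2|\delta F|^2$ and $Z(x)\cdot Z(y)=4B^2-\frac12|\delta Z|^2$. Using first that $V$ is positive semi-definite, and then that $V,\rho,\tu\ge0$, we find
\begin{align*}
\|A(Ff)\|^2&\le\iint V\,Z(x)\cdot Z(y)\,f(dx)f(dy)\\
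&\le4B^2\|Af\|^2+2\iint V|\delta F|^2\,\tu(y)\,\rho(dx)\sigma(dy).
\end{align*}
The first term is $O(B^2h^2D)$ by Lemma~\ref{lem:low}. In the second, the integral over $y$ is a polynomial in $x$ of degree at most $3nN$. We may therefore replace $\rho$ by $\Pi\rho$. Since
\[
|\Pi\rho(x)|\,\tu(y)\le(\Pi\rho-\tu)(x)^2+\tu(x)^2+\tu(y)^2,
\]
the second term is at most $CB^2h^2D+C\iint V|\tu(y)\delta F|^2d\sigma\,d\sigma$. Now $\tu(y)\delta F=\delta(F\tu)-F(x)\delta\tu$. Also $\iint V|\delta g|^2d\sigma\,d\sigma\le2h^2\|\nabla g\|^2$ for every $g\in H^1$, by \eqref{eq:width}. This proves \eqref{eq:claim}.

Next we split
\[
\calQ(\psi)=-\sum_\alpha\langle A(fR_\alpha\psi),R_\alpha A\rho\rangle-\int\tu\,\nabla\psi\cdot\nabla V\rho\,d\sigma .
\]
The sum is controlled by \eqref{eq:claim} and $\|\nabla A\rho\|=\sqrt D$. After integration by parts, the remaining term is
\[
\frac12\int\tu^2\Delta\psi\,d\sigma+\int(\tu\Delta\psi+\nabla\tu\cdot\nabla\psi)(V\rho-\tu)\,d\sigma .
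\]
Lemma~\ref{lem:low} bounds the last integral.
\end{proof}

\subsection{A commutator estimate for single-scale kernels}\label{sec:comm2}
We now make Assumption~\ref{ass:scale}. Let $\varphi$ be smooth and $1\le M\le N$, and set
\[
L=1/M\ge h,\qquad G=\Phi_{M,n},\qquad\psi=G\varphi,\qquad\Omega=R\psi,\qquad\gamma=G|\Xi\varphi| .
\]
Then $|\Xi\psi|\le\gamma$, and Lemma~\ref{lem:moll} gives
\begin{equation}\label{eq:harnack}
\begin{gathered}
\gamma(y)\lesssim(1+r/L)^{2n}\gamma(x),\qquad|\nabla\gamma|\lesssim\gamma/L,\\
|\Omega(x)-\Omega(y)|\lesssim r(1+r/L)^{2n}\gamma(x).
\end{gathered}
\end{equation}

We damp the region where $\gamma$ exceeds a level $K\ge1$. Put
\[
E=\{\gamma>K\},\qquad\tg=\min(\gamma,K),\qquad\ell=\log_2\max(1,\gamma/K).
\]
For $j\ge0$ let $\chi_j=\cos(\frac\pi2(\ell-j))\one_{\{|\ell-j|\le1\}}$, so that $\sum_j\chi_j^2=1$. Define
\[
\Theta(x,y)=\sum_{j\ge0}2^{-j}\chi_j(x)\chi_j(y)\in[0,1],\qquad\vartheta(x)=\Theta(x,x).
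\]
We have $\Theta=1$ on $E^c\times E^c$ and $\one_E\le\tg^2/K^2$. Moreover, $2^{-\ell}\gamma=\tg$ implies
\begin{equation}\label{eq:levels}
\tfrac12\tg\le\vartheta\gamma\le2\tg,\qquad 2^{-j}\gamma\le2\tg\ \text{ where }\chi_j\ne0,
\end{equation}
and \eqref{eq:harnack} implies
\begin{equation}\label{eq:ell}
|\ell(x)-\ell(y)|\lesssim\frac rL\big(\one_E(x)+\one_E(y)\big),\qquad|\nabla\vartheta|\lesssim\frac{\vartheta\one_E}L\quad\text{a.e.}
\end{equation}
Lemma~\ref{lem:low}(c) applies to $F=\tg^2$. For a zonal kernel $U$ set
\[
\calQ_U[\Theta]=-\frac12\iint\Theta(x,y)\,\big(\Omega(x)-\Omega(y)\big)\cdot RU(x,y)\,\rho(dx)\rho(dy).
\]
Since $RV$ is antisymmetric, $\calQ_V[1]=\calQ(\psi)$.

\begin{lemma}\label{lem:comm2}
For every $s\ge h/(KL)$,
\[
\Big|\calQ_V[\Theta]-\frac12\int\vartheta u^2\Delta\psi\,d\sigma\Big|\lesssim\frac{h^2D}s+s\int\tg^2\tu^2\,d\sigma,
\]
with a constant independent of $K$, $L$, $s$, $\varphi$ and $\rho$.
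\end{lemma}
\begin{proof}
We compare $V$ with the reference kernel $J=a*a$, for which the commutator can be computed directly.

\emph{Step 1: An operator inequality.} We have $0\le\hat J_l\le2\hat V_l$ and $0\le1-\hat J_l\lesssim h^2\lambda_l$. Therefore
\[
|\hat V_l-\hat J_l|=|\hat V_l(1-\hat J_l)-\hat J_l(1-\hat V_l)|\lesssim\min(1,h^2\lambda_l)(\hat V_l+\hat J_l)\le h\lambda_l^{1/2}(\hat V_l+\hat J_l).
\]
Put $U=V-J$ and $H=-C_2h^2\Delta(V+J)$, with $C_2=C_2(n)$ large. On degree $l$ the operator $R_\alpha$ has norm at most $\lambda_l^{1/2}$. Thus every finite complex measure $f$ satisfies
\begin{equation}\label{eq:op}
\Big|\iint hR_\alpha U\,\bar f(dx)f(dy)\Big|\le\iint H\,\bar f(dx)f(dy).
\end{equation}
Also $\iint H\,d\rho\,d\rho\le3C_2h^2D$. Since $|\nabla a|\lesssim a/h$, and each derivative of $J$ can be placed on its own factor, $h|\nabla J|+h^2|\Delta J|\lesssim\omega_{8n}$. With Assumption~\ref{ass:scale} this gives
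\begin{equation}\label{eq:UH}
h|\nabla U|+(r/h)^2|H|\lesssim\omega_{7n}.
\end{equation}

\emph{Step 2: Testing with oscillating measures.} Fix $\alpha$. Apply \eqref{eq:op} to
\[
f=\chi_j\exp(is2^{-j}\Omega_\alpha/h)\,\rho
\]
and sum over $j$. Write $k_j=\chi_j(x)\chi_j(y)$ and $t_j=s2^{-j}(\Omega_\alpha(x)-\Omega_\alpha(y))/h$. As $R_\alpha U$ is antisymmetric and $H$ is symmetric, we obtain
\[
\Big|\iint hR_\alpha U\sum_jk_j\sin t_j\,d\rho\,d\rho\Big|\le\iint H\sum_jk_j\cos t_j\,d\rho\,d\rho .
\]
Now $h\sum_jk_jt_j=s\Theta\,(\Omega_\alpha(x)-\Omega_\alpha(y))$. Using $|\sin t-t|\le t^2$ and $1-\cos t\le t^2$, we deduce
\[
s|\calQ_U[\Theta]|\lesssim h^2D+\max_\alpha\iint\Big[(h|\nabla U|+|H|)\sum_jk_jt_j^2+|H|\Big(1-\sum_jk_j\Big)\Big]d\rho\,d\rho .
\]
By \eqref{eq:harnack}--\eqref{eq:ell} and $h/(KL)\le s$,
\begin{align*}
\sum_jk_jt_j^2&\lesssim s^2(r/h)^2(1+r/h)^{4n}\,\tg(x)^2,\\
1-\sum_jk_j=\frac12\sum_j(\chi_j(x)-\chi_j(y))^2&\lesssim s^2(r/h)^2\big(\tg(x)^2+\tg(y)^2\big).
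\end{align*}
By \eqref{eq:UH} and $3n-2\ge2n$, the integrand is at most $Cs^2\omega_{2n}(\tg(x)^2+\tg(y)^2)$. Lemma~\ref{lem:low}(c) then yields
\[
|\calQ_U[\Theta]|\lesssim\frac{h^2D}s+s\int\tg^2\tu^2\,d\sigma .
\]

\emph{Step 3: Freezing the weight.} From $J=a*a$ we get
\[
\calQ_J[\Theta]=\frac12\iiint\Theta(x,y)\big(\Omega(x)-\Omega(y)\big)\cdot Ra(z,x)\,a(z,y)\,\rho(dx)\rho(dy)\sigma(dz).
\]
We replace $\Theta(x,y)$ by $\vartheta(z)$. Let $\bar r=\dist(x,z)+\dist(y,z)$. As a function of $(\ell(x),\ell(y))$, the weight $\Theta$ has gradient $O(2^{-\ell(x)})$. The function $2^\ell$ satisfies the first inequality in \eqref{eq:harnack}. Together with \eqref{eq:ell}, this gives
\[
|\Theta(x,y)-\vartheta(z)|\,\gamma(z)\lesssim K\frac{\bar r}L(1+\bar r/L)^{2n}\big(\one_E(x)+\one_E(y)+\one_E(z)\big).
\]
Also $|\Omega(x)-\Omega(y)|\lesssim\bar r(1+\bar r/L)^{2n}\gamma(z)$ and $|Ra|\lesssim a/h$. Since $8n-(4n+2)\ge2n$, the replacement costs at most a constant times
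\[
\frac{Kh}L\iiint\big(\one_E(x)+\one_E(y)+\one_E(z)\big)\,\omega_{2n}(z,x)\,\omega_{2n}(z,y)\,\rho(dx)\rho(dy)\sigma(dz).
\]
This is $O(s\int\tg^2\tu^2)$, by $\one_E\le\tg^2/K^2$, $\omega_{2n}*\omega_{2n}\lesssim\omega_{2n}$ and Lemma~\ref{lem:low}(c).

\emph{Step 4: The commutator for $J$.} Let
\[
\varrho(z)=\int a(z,x)\big(\Omega(x)-\Omega(z)\big)\rho(dx).
\]
Then $|\varrho|\lesssim h\gamma\tu$ by \eqref{eq:harnack}. Furthermore,
\[
\int\big(\Omega(x)-\Omega(z)\big)\cdot Ra(z,x)\,\rho(dx)=\sum_\alpha R_\alpha\varrho_\alpha+u\Delta\psi .
\]
The triple integral with weight $\vartheta(z)$ therefore equals
\begin{multline*}
\frac12\int\vartheta\Big(u^2\Delta\psi+u\sum_\alpha R_\alpha\varrho_\alpha-\varrho\cdot Ru\Big)d\sigma\\
=\frac12\int\vartheta u^2\Delta\psi\,d\sigma-\int\vartheta\,\varrho\cdot Ru\,d\sigma-\frac12\int u\,\varrho\cdot R\vartheta\,d\sigma .
\end{multline*}
By \eqref{eq:levels}, the second term on the right is $O(\int h\tg\tu|\nabla u|)$, and hence $O(h^2D/s+s\int\tg^2\tu^2)$. By \eqref{eq:ell}, the third is $O(\frac{Kh}L\int_E\tu^2)$, and hence $O(s\int\tg^2\tu^2)$. Since $\calQ_V=\calQ_U+\calQ_J$, the lemma follows.
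\end{proof}

By Lemma~\ref{lem:low}(b), we may pass from $\tu$ to $u$ through the inequality
\begin{equation}\label{eq:swap}
\int\tg^2\tu^2\,d\sigma\le2\int\tg^2u^2\,d\sigma+CK^2h^2D .
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{lemma}[Defect of \eqref{AE}]\label{lem:defect}
In each of the cases (i)--(iii), and for $h$ small, a solution of \eqref{AE} has defect $Ch^{2\kappa}D(\rho_t)$ at a resolution $M\simeq h^{-\kappa'}$. Here $\kappa'=1$ in cases (i) and (iii), and $\kappa'=2/3$ in case (ii).
\end{lemma}
\begin{proof}
Fix $t$, and let $\varphi$ be the potential from $\mu=G\rho$ to $\nu$. Define $L$, $\psi$ and $\gamma$ as in Section~\ref{sec:comm2}. Jensen's inequality, \eqref{eq:onesided}, and the bounds $|\nabla\varphi|\le\pi$ and $|\nabla G|\lesssim G/L$ give
\begin{equation}\label{eq:GGamma}
G\Gamma\ge\max\big\{\Delta\psi+\tfrac16b(\gamma),-2\big\},\qquad\gamma\le C_1-\Delta\psi\lesssim1/L .
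\end{equation}
It suffices to show that, for $f=u$ or $f=\tu$,
\begin{equation}\label{eq:goal}
\calQ(\psi)\le\frac12\int f^2\,G\Gamma\,d\sigma+Ch^{2\kappa}D .
\end{equation}
Indeed, \eqref{eq:width} and Lemma~\ref{lem:low} give $\|f\|^2-\|Gf\|^2\lesssim L^2D$ and $\|Gf-\mu\|\le\|f-\Pi\rho\|\lesssim h\sqrt D$. As $h\le L\lesssim h^\kappa$, Lemma~\ref{lem:conv} then finishes the proof.

\emph{Case (i).} Take $M=N$. We have $\|\nabla\psi\|_\infty\lesssim1$ and $h|\Xi\psi|^2\le h\gamma^2\lesssim b(\gamma)$. Lemma~\ref{lem:comm1} and Young's inequality give
\[
\calQ(\psi)\le\frac12\int\tu^2\big(\Delta\psi+\tfrac16b(\gamma)\big)d\sigma+ChD .
\]

\emph{Case (ii).} Take $M=\lfloor h^{-2/3}\rfloor$ and $K=C/L\ge\sup\gamma$, so that $E=\emptyset$ and $\Theta=1$. Take $s=\delta/K$ with $\delta$ a small constant. Then $s\ge h/(KL)$ for small $h$, and $s\gamma^2\le3\delta\,b(\gamma)$. Lemma~\ref{lem:comm2} and \eqref{eq:swap} give \eqref{eq:goal} with $f=u$ and error $Ch^2D/L\simeq h^{4/3}D$.

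\emph{Case (iii).} Let $K$ be a large constant, to be fixed below, and take $M=\lfloor N/K\rfloor$ and $s=K^{-2}$. Then $L\ge Kh$, so $s\ge h/(KL)$.

We first check that $D^2\psi\le(1+\pi)I$. Given a unit tangent vector $e$ at $x$, let $X$ generate the unit-speed rotation in the plane of $x$ and $e$. Then $D^2\psi(e,e)=X^2\psi(x)=G(X^2\varphi)(x)$. Everywhere on the sphere, $X^2\varphi=D^2\varphi(X,X)+\nabla\varphi\cdot\nabla_XX\le1+\pi$, as claimed.

Let $\zeta:[0,r]\to\bbS^{n-1}$ be a minimizing geodesic from $x$ to $y$. Since $V'(r)\le0$,
\[
-\big(\Omega(x)-\Omega(y)\big)\cdot RV(x,y)=|V'(r)|\int_0^rD^2\psi(\dot\zeta,\dot\zeta)\le Cr|V'(r)|\le C\omega_{2n}.
\]
This is the only use of Assumption~\ref{ass:mono}. We have $0\le1-\Theta(x,y)\le\one_E(x)+\one_E(y)$. Lemma~\ref{lem:low}(c) therefore gives
\[
\calQ(\psi)\le\calQ_V[\Theta]+CK^{-2}\int\tg^2\tu^2\,d\sigma .
\]
Combining this with Lemma~\ref{lem:comm2} and \eqref{eq:swap}, we arrive at
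\[
\calQ(\psi)\le\frac12\int u^2\big(\vartheta\Delta\psi+C_3K^{-2}\tg^2\big)d\sigma+CK^2h^2D,
\]
where $C_3$ does not depend on $K$. Fix $K=\max\{2C_1,\,18C_3,\,4C_3+8\}$. We claim that the bracket is at most $G\Gamma$.
\begin{itemize}
\item Outside $E$ we have $\vartheta=1$ and $C_3K^{-2}\gamma^2\le3C_3K^{-1}b(\gamma)\le\frac16b(\gamma)$.
\item On $E$ we have $\Delta\psi\le-\gamma/2$ by \eqref{eq:GGamma}, and $\vartheta\gamma\ge K/2$ by \eqref{eq:levels}. The bracket is thus at most $-K/4+C_3\le-2$.
\end{itemize}
In both regions the claim follows from \eqref{eq:GGamma}, and \eqref{eq:goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:family}]
\emph{Step 1: Uniqueness and the error bound.} Let $\rho$ solve \eqref{ADE}. Since $\Delta\varphi\le\Gamma$, Lemma~\ref{lem:conv} with $f=\rho_t$ shows that $\rho$ has defect $C(\|\rho_t\|^2-\|\Phi_{M,n}\rho_t\|^2)$ at every resolution $M$. By dominated convergence, this defect tends to zero in $L^1(0,T)$ as $M\to\infty$. Lemma~\ref{lem:compare} for two solutions of \eqref{ADE} gives uniqueness. The same lemma, with Lemma~\ref{lem:defect} and \eqref{eq:entropy}, gives \eqref{eq:main} for small $h$. For the remaining values of $h$, \eqref{eq:main} follows from $W_2\le\pi$.

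\emph{Step 2: Existence and convergence.} Let $V_k$ be any admissible kernels with widths $h_k\to0$, for instance $\Phi_{k,n}*\Phi_{k,n}$. Let $\rho^k$ solve \eqref{AE} with a datum $\rho_0$ of finite entropy. By Lemmas~\ref{lem:compare} and~\ref{lem:defect}(i), the sequence $\rho^k$ is Cauchy in $W_2$, locally uniformly in time. Call its limit $\rho$.

By Lemma~\ref{lem:low}(a) and \eqref{eq:entropy}, the mollifications $\tu^k$ satisfy $\int_0^t\|\nabla\tu^k\|^2\lesssim\calE(\rho_0)+t$. Each of their harmonic components converges to that of $\rho$, locally uniformly in time. The components of degree above $l$ have total squared norm at most $\|\nabla\tu^k\|^2/\lambda_l$. Hence $\tu^k\to\rho$ strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$, and $\rho$ inherits the gradient bound. The same convergence holds for $A_k\rho^k$, by Lemma~\ref{lem:low}(b) and $\|\nabla A_k\rho^k\|^2=D$.

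For a fixed polynomial $\psi$, Lemma~\ref{lem:comm1} and $\|\tu^k\|^2\lesssim1+D$ give
\[
\Big|\calQ^k_t(\psi)-\frac12\int(\tu_t^k)^2\Delta\psi\,d\sigma\Big|\le C_\psi\,h_k\big(1+D(\rho^k_t)\big).
\]
We can thus pass to the limit in the weak formulation. Polynomials are dense in $C^2$, so $\rho$ solves \eqref{ADE}. Since the sequence $V_k$ was arbitrary and the solution is unique, the corollary follows too.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}
Take $f=\zeta(x_1)\cos(kx_1)$ with $k$ large, where $0\le\zeta\le1$ is a fixed non-zero smooth function supported in $(-\frac12,\frac12)$. Integration by parts along $\zeta\nabla x_1/|\nabla x_1|^2$ gives
\begin{equation}\label{eq:osc}
\Big|\int fg\,d\sigma\Big|\lesssim k^{-1}\big(\|g\|_{L^1}+\|\nabla g\|_{L^1}\big).
\end{equation}
Let $\rho_0=1+\frac14(f-\int f\,d\sigma)$. For large $k$ we have $\int f\,d\rho_0\ge c$.

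Let $1\le\Lambda\le k^2$. By the gradient bound in Theorem~\ref{th:main}, there is a time $t\le\Lambda/k^2$ with $\|\nabla\rho_t\|\lesssim k/\sqrt\Lambda$. Fix $\Lambda$ so large that \eqref{eq:osc} gives $|\int f\,d\rho_t|\le c/2$. As $f$ has Lipschitz constant $O(k)$, it follows that $W_2(\rho_t,\rho_0)\ge c'/k$.

For \eqref{AE}, the decrease of the energy $\frac12\iint(V+W)\,d\rho\,d\rho$ equals the time integral of the mean squared velocity. We have $\iint V\,d\rho^V_t\,d\rho^V_t\ge1$, because $\hat V_0=1$ and $\hat V_l\ge0$. Assumption~\ref{ass:scale} and \eqref{eq:osc} give $\iint V\,d\rho_0\,d\rho_0\le1+C/(kh)$. Therefore
\[
W_2^2(\rho^V_t,\rho_0)\le Ct\Big(\frac1{kh}+W_2(\rho^V_t,\rho_0)\Big),\qquad\text{so}\qquad W_2(\rho^V_t,\rho_0)\lesssim\frac1k\sqrt{\frac\Lambda{kh}}+\frac\Lambda{k^2}.
\]
Choose $k=\Lambda'/h$ with $\Lambda'$ a large constant. The last bound is then at most $c'/(2k)$. Hence $W_2(\rho_t^V,\rho_t)\ge c'h/(2\Lambda')$.\qed

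\section{On the relation to transformer models}\label{sec:transformer}
The model of \cite[Section 5]{PS} is a multi-head version of the toy transformer of \cite{GLPR}. Heads with bounded parameters make up $W$, and one repulsive head has kernel
\[
V_\e=Z_\e^{-1}e^{-(1-\cos r)/\e},\qquad Z_\e\simeq\e^{d/2}\quad(\e\le1),
\]
normalized to mass one. This kernel is decreasing in $r$. It is positive semi-definite because every power $\langle x,y\rangle^k$ is. We have $w(V_\e)^2\lesssim\e$ and
\[
|\nabla V_\e|=\frac{\sin r}\e\,V_\e,\qquad\Delta V_\e=\Big(\frac{\sin^2r}{\e^2}-\frac{d\cos r}\e\Big)V_\e .
\]
Since $1-\cos r\simeq r^2$, all three assumptions hold with $h=C\sqrt\e$ and $C_0=C_0(n)$. This settles the case left open in \cite[Section 5.2]{PS}.

\begin{corollary}
For the exponential kernel and every initial datum of finite entropy,
\[
W_2(\rho^{V_\e}_t,\rho_t)\le Ce^{Ct}\sqrt{\e\,(1+\calE(\rho_0))}.
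\]
The order $\sqrt\e$ is optimal uniformly over $t\le1$ and smooth densities $\frac12\le\rho_0\le\frac32$.
\end{corollary}

\section{Points of discussion}

\subsection{The remaining exponents}
For decreasing single-scale kernels the best exponent in \eqref{eq:main} is $1$. We have not determined it for the two larger classes. For single-scale kernels it lies in $[\frac23,1]$. For all admissible kernels it is at least $\frac12$, and on the circle it is at most $\frac{11}{12}$. The kernel in Proposition~\ref{prop:counter} violates both Assumptions~\ref{ass:scale} and~\ref{ass:mono}, so we do not know whether either one alone gives the linear rate.

\subsection{Initial data}
Some regularity of $\rho^V_0$ is needed, because a Dirac mass is stationary for \eqref{AE} and is not stationary for \eqref{ADE}. Both lower bounds use data that depend on $h$, and the one in Proposition~\ref{prop:sharp} is attained at a time $O(h^2)$. They do not exclude faster convergence for a fixed smooth datum.

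\appendix
\section{Failure of the linear rate for general kernels}\label{app:counter}
We prove Proposition~\ref{prop:counter}. The idea is to add to the kernel a weak but narrow antipodal bump. It locks together two small clusters that would otherwise drift.

Identify $\bbS^1$ with $\R/2\pi\mathbb Z$. Let $g\in C_c^\infty(-1,1)$ be even, non-negative, and non-increasing on $[0,1]$, with $\int g\,dx=2\pi$ and non-negative Fourier transform. A suitable self-convolution has these properties. Write $g_\eta=\eta^{-1}g(\cdot/\eta)$, and set
\[
m=h^{3/2},\quad\eta=h^{5/3},\quad V^0=g_h,\quad V^1=(1-2h^2)g_h+h^2g_\eta+h^2g_\eta(\cdot-\pi).
\]
Both kernels are admissible with width at most $2h$, and $V^0$ satisfies Assumptions~\ref{ass:scale} and~\ref{ass:mono}. By Theorem~\ref{th:main}(iii), it suffices to find a datum of bounded entropy for which the corresponding solutions $\rho^0,\rho^1$ of \eqref{AE} satisfy $W_2(\rho^0_T,\rho^1_T)\ge ch^{11/12}$.

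Take $W=-\frac13\cos3(x-y)$. Choose $z_0\in(0,1)$ with $g'(z_0)<0$, and let $p_0=|g'(z_0)|h^{1/6}/12$. The initial datum is the sum of two parts:
\begin{itemize}
\item a \emph{bulk} $\beta_0$ of mass $1-4m$, uniform on $[-\frac1{10},\frac1{10}]$;
\item four \emph{clusters} of mass $m$ each, uniform on intervals of length $e^{-1/m}$ centred at $\pm(\frac\pi3+p_0)$ and $\pm(\frac{4\pi}3+p_0+\eta)$.
\end{itemize}
Its entropy is bounded uniformly in $h$. Both solutions are even, so $W$ generates the velocity $-k(t)\sin3x$, where $k(t)=\int\cos3y\,d\rho_t$.

Consider the flow for either kernel. Let $\beta_t$ be the transported bulk, and let $\pm(\frac\pi3+p(t))$ and $\pm(\frac{4\pi}3+q(t))$ be the trajectories of the centres. Let $T\le\frac1{20}$ be a small constant. We work on the maximal subinterval $[0,t^*]$ of $[0,T]$ on which $|p|,|q|\le\frac1{20}$ and all clusters have diameter at most $h^{10}$. The estimates below improve these bounds, so that $t^*=T$.

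\emph{Step 1: The bulk stays away from the clusters.} The flow preserves order, so $\beta_t$ is supported in $[-1.1,1.1]$. In particular, the antipodal term does not act within the bulk. We run a De Giorgi iteration on
\[
y(s)=\sup_{t\le t^*}\beta_t(\{|x|>s+t\}).
\]
Let $\frac1{10}\le s<s'\le\frac15$ with $s'-s\ge8h$. Test with $\chi=\Psi(|x|-t)$, where $\Psi$ increases from $0$ to $1$ on $[\frac{s+s'}2,s']$ and $|\Psi''|\lesssim(s'-s)^{-2}$. The velocity due to $W$ is at most $1$, so its contribution is dominated by $\partial_t\chi$. The clusters exert no $V$-force on the support of $\chi'$. For $|z|\le2.2$ we have $|zV'(z)|\lesssim h^{-1}\one_{\{|z|\le h\}}$. Symmetrizing, we get
\[
\frac d{dt}\int\chi\,d\beta_t\le-\frac12\iint\big(\chi'(x)-\chi'(x')\big)V'(x-x')\,d\beta_t\,d\beta_t\lesssim\frac{y(s)}{(s'-s)^2}\sup_Iv,
\]
where $v=g_h*\beta_t$ and $I=\{|x|\ge s+t+2h\}$.

We have $\int_Iv\lesssim y(s)$, and $v$ vanishes at $\pm\pi/2$ and beyond. Also $\|v'\|\le\|(g_h*\rho_t)'\|+Cmh^{-3/2}\lesssim\sqrt{1+D}$. Hence
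\[
\sup_Iv^{3/2}\lesssim\int_Iv^{1/2}|v'|\lesssim\sqrt{y(s)(1+D)} .
\]
By \eqref{eq:entropy} and H\"older's inequality, $y(s')\lesssim T^{2/3}(s'-s)^{-2}y(s)^{4/3}$. The numbers $y_j=y(\frac15-\frac{2^{-j}}{10})$ thus satisfy $y_0\le1$ and $y_{j+1}\le CT^{2/3}4^jy_j^{4/3}$, as long as $2^{-j}\ge160h$. For small $T$, induction gives $y_j\le64^{-j}$. Therefore $\beta_t(\{|x|>\frac14\})\lesssim h^6$, and consequently $\frac12\le k(t)\le1$.

\emph{Step 2: Motion of the clusters.} We have $|V'|\lesssim h^{-2}$ and $|V''|\lesssim h^{-3}$. By Step 1, the velocity near the clusters has Lipschitz constant $O(mh^{-3})=O(1/m)$. For small $T$ their diameters therefore stay below $e^{-1/(2m)}<h^{10}$. Let $z=q-p$, and note that $h^2m\eta^{-2}=h^{1/6}$. For the kernel $V^i$, $i\in\{0,1\}$, we obtain
\begin{align*}
\dot p&=k\sin3p+i\,h^{1/6}g'(z/\eta)+O(h),\\
\dot q&=-k\sin3q-i\,h^{1/6}g'(z/\eta)+O(h).
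\end{align*}
For $i=0$ these equations give $p,q\in(0,2p_0]$ and $\dot p\ge p$. Hence $p(T)\ge(1+T)p_0$.

For $i=1$, as long as $p,q\in[p_0/2,2p_0]$, the choice of $p_0$ gives $\dot z>0$ at $z=z_0\eta$ and $\dot z<0$ at $z=\eta$. Thus $z$ stays in $[z_0\eta,\eta]$, and $\dot p+\dot q=O(h)$. It follows that $p$ and $q$ both equal $p_0+O(h)$ on the whole time interval.

\emph{Step 3: Conclusion.} The measure $\rho^1_T$ has mass at least $m$ within distance $O(h)$ of $\frac\pi3+p_0$. The measure $\rho^0_T$ has mass $O(h^6)$ within distance $Tp_0/2$ of that point. Therefore $W_2^2(\rho^0_T,\rho^1_T)\ge cmp_0^2\ge c'h^{11/6}$.\qed

\end{document}
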